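\documentclass[aps,prd,onecolumn,eqsecnum,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newcommand{\gb}{\bar\gamma}
\newcommand{\bb}{\bar\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\gE}{\gamma_{\rm E}}

\begin{document}

\title{Nonlocal-in-time effective one body Hamiltonian in scalar-tensor gravity\\
at 4PN and 4.5PN orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonlocal-in-time conservative dynamics of compact binaries in massless
scalar-tensor (ST) theories has been known at its leading, third
post-Newtonian (3PN) order. We derive the next two orders, 4PN and 4.5PN, for
arbitrary masses and scalar charges. The 4PN term contains the tails of the 1PN
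scalar dipole, the scalar monopole, and the scalar and tensor quadrupoles. The
4.5PN term is the first conservative effect of half-integer order. It is
proportional to $19M^2-5Q_s^2$, where $M$ and $Q_s$ are the total mass and scalar
charge. We transcribe both terms into the effective-one-body potentials
$(A,B,Q_e)$, explicitly through the sixth power of the eccentricity and as finite
sums at any higher power. We also find that the 3PN tail is one half of the
expression used in earlier work. This normalisation agrees with published scalar
self-force results, which also check the new terms in the small-mass-ratio limit.
\end{abstract}
\maketitle

\section{Introduction}

Testing a specific theory of gravity with gravitational waves requires an
accurate description of the two-body motion in that theory. For general
relativity (GR), such a description is provided by the effective-one-body (EOB)
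formalism~\cite{BD99,DJS00}. One of its ingredients is the tail interaction, in
which radiation scatters off the field of the binary and acts back on the orbit.
This interaction is nonlocal in time. It starts at the fourth post-Newtonian (4PN)
order in GR~\cite{DJS14,DJS15}, and several higher orders are
known~\cite{FS20,BFLS20,BDG20,Pratten26}.

In massless scalar-tensor (ST) theories~\cite{DEF92}, dipole radiation brings the
tail down to 3PN order. Bernard obtained the 3PN Lagrangian~\cite{Bernard}. The 2PN
EOB Hamiltonian of Ref.~\cite{JD17} was then extended to 3PN in
Refs.~\cite{JRANT23,Jain23,JBBB23}. Jain~\cite{Jain23} mapped the tail through
order $e^4$ in the eccentricity, and Juli\'e, Baibhav, Berti and
Buonanno~\cite{JBBB23} mapped it through order $e^6$. Other work has treated
scattering~\cite{Scatt}, the static potential~\cite{ALZ26}, and the emitted
radiation~\cite{BBT22,Trestini,AK26}. To our knowledge, the nonlocal conservative
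dynamics beyond 3PN has been computed only in the limit of a small scalar charge
orbiting a black hole (see, e.g., Refs.~\cite{BCG16,CMU25}).

Here we obtain the nonlocal Hamiltonian and its EOB potentials at 4PN and 4.5PN
for any mass ratio and any scalar charges. The 4.5PN term cannot be found from the
propagation of a test field, because the scalar charge of the binary couples the
dipole wave to the metric and makes the binary recoil. The local 4PN Hamiltonian
is a separate problem, which we do not address.

Section~\ref{sec:prev} collects the known results that we need. In
Sec.~\ref{sec:tail} we derive the nonlocal Hamiltonian and reduce it to
action-angle form. In Sec.~\ref{sec:eob} we determine the EOB potentials and
compare them with known limits. The appendices contain the Fourier coefficients
and the dipole perturbation equation.

\section{Summary of previous results}
\label{sec:prev}

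We work in the Einstein frame with $G=c=1$, and set the conformal factor to one at
infinity. For two nonspinning skeletonized bodies the action is
\begin{equation}
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,
\big(R-2g^{\mu\nu}\partial_\mu\varphi\,\partial_\nu\varphi\big)
-\sum_{J=A,B}\int m_J(\varphi)\,ds_J .
\label{action}
\end{equation}
Let $m_J$, $\alpha_J=d\ln m_J/d\varphi$ and $\beta_J=d\alpha_J/d\varphi$ be
evaluated at the asymptotic value of $\varphi$. We write $M=m_A+m_B$, $X_J=m_J/M$,
$\nu=X_AX_B$, $\mu=\nu M$, $X_{AB}=X_A-X_B$, and
\begin{gather}
G_{AB}=1+\alpha_A\alpha_B,\qquad
\gb=-\frac{2\alpha_A\alpha_B}{G_{AB}},\qquad
\bb=\frac{X_A\beta_B\alpha_A^2+X_B\beta_A\alpha_B^2}{2G_{AB}^2},\qquad
\kappa=3+2\gb-\bb,\nonumber\\
\Delta=\alpha_A-\alpha_B,\qquad
\bar\alpha=X_A\alpha_A+X_B\alpha_B,\qquad
\chi=X_B\alpha_A+X_A\alpha_B,\nonumber\\
b_A=\frac{\beta_A\alpha_B}{G_{AB}},\qquad
b_B=\frac{\beta_B\alpha_A}{G_{AB}},\qquad
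b_-=X_Bb_A-X_Ab_B .
\end{gather}
The total scalar charge is $Q_s=M\bar\alpha$. When describing the orbit we measure
lengths and times in units of $G_{AB}M$, and momenta and the binding energy in
units of $\mu$. The field calculations of Secs.~\ref{sec:cubic}, \ref{sec:tt} and
Appendix~\ref{app:pert} use unscaled variables.

The 1PN relative Lagrangian in harmonic coordinates is~\cite{DEF92}
\begin{equation}
\frac L\mu=\frac{v^2}2+\frac1r+\frac{1-3\nu}8v^4
+\frac1{2r}\Big[(3+2\gb+\nu)v^2+\nu\dot r^2-\frac{1+2\bb}r\Big].
\label{L1PN}
\end{equation}
To the same order the scalar field obeys the flat wave equation
$\Box\varphi=4\pi\sigma$. The source $\sigma$ consists of the point charges
\begin{equation}
q_A=m_A\Big[\alpha_A\Big(1-\frac{v_A^2}2\Big)-(\alpha_A+b_A)\frac{X_B}r\Big]
\quad\text{and}\quad(A\leftrightarrow B),
\end{equation}
and its symmetric trace-free moments are~\cite{DEF92}
\begin{equation}
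S_L=\sum_J\Big[q_Jx_J^{\langle L\rangle}
+\frac{m_J\alpha_J}{2(2\ell+3)}\frac{d^2}{dt^2}\big(x_J^2x_J^{\langle L\rangle}\big)\Big].
\label{SL}
\end{equation}
We denote the monopole by $S_0$ and the mass quadrupole by
$I_{ij}=\mu x^{\langle ij\rangle}$. Through next-to-leading order the energy flux
is $\mathcal F(t,t)$, where
\begin{equation}
\mathcal F(t,t')=S_0^{(1)}(t)S_0^{(1)}(t')+\frac13S_i^{(2)}(t)S_i^{(2)}(t')
+\frac1{30}S_{ij}^{(3)}(t)S_{ij}^{(3)}(t')+\frac15I_{ij}^{(3)}(t)I_{ij}^{(3)}(t').
\label{flux}
\end{equation}

We use the EOB Hamiltonian in the gauge of Refs.~\cite{DJS00,Jain23},
\begin{equation}
H_{\rm real}=M\sqrt{1+2\nu(\hat H_{\rm eff}-1)},\qquad
\hat H_{\rm eff}^2=A\Big(1+\frac{p_r^2}B+j^2u^2+Q_e\Big).
\label{eob}
\end{equation}
Here $u=1/\hat r$ is the inverse EOB radius, $j$ is the angular momentum, and
$Q_e(u,p_r)=O(p_r^4)$. At 1PN order~\cite{JD17},
\begin{equation}
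A=1-2u+2(\bb-\gb)u^2,\qquad B=1+2gu,\qquad Q_e=0,\qquad g\equiv1+\gb .
\label{AB1PN}
\end{equation}

Finally, Refs.~\cite{Jain23,JBBB23} start from the 3PN tail Lagrangian of
Ref.~\cite{Bernard}. Its Einstein-frame form is [Eq.~(II.8) of Ref.~\cite{JBBB23}]
\begin{equation}
\frac{2M}3\,S_i^{(2)}(t)\;{\rm Pf}_{2r}\!\int_{-\infty}^\infty
\frac{d\tau}{|\tau|}\,S_i^{(2)}(t+\tau),
\label{old}
\end{equation}
with Pf the Hadamard partie finie. We do not assume this expression. Two
independent calculations below give $M/3$ in place of $2M/3$.

\section{Tail contribution to the 4PN and 4.5PN dynamics}
\label{sec:tail}

Hereditary forces arise from the wave zone, where the binary acts as a point
carrying multipole moments. Consider an interaction of $N$ moments that contain
altogether $L$ powers of the positions or velocities. The varying part of $S_0$
and the angular momentum each count as two powers, and $L$ is even by parity. The
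interaction energy scales as $G^{N-1}M^Nr^L\omega^{N+L-1}$, so its PN order is
$(3N+L-5)/2$. At least two of the moments must vary in time.

Terms with $N=2$ are the instantaneous radiation-reaction forces. Terms with $N=3$
occur at 3PN, 4PN and higher integer orders. Terms with $N=4$ begin at 4.5PN, where
they contain two dipoles and two constant monopoles. Terms with $N\ge5$ begin at
6PN. As in GR, we define the conservative nonlocal dynamics by the time-even part
of the hereditary kernels. Effects generated by iterating the radiation-reaction
force in the relative equation of motion are not included in the Hamiltonian.

\subsection{Non-order-reduced Hamiltonian: tail}
\label{sec:cubic}

We treat $N=3$ by the two-loop reduction used for GR in
Refs.~\cite{FS20,BFLS20}. Let $h^{\mu\nu}=\sqrt{-g}g^{\mu\nu}-\eta^{\mu\nu}$. At
linear order $\Box h^{\mu\nu}=16\pi T^{\mu\nu}$ and $\Box\varphi=4\pi\sigma$. The
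multipolar sources are polynomials in the spatial wave vector, and $T^{\mu\nu}$ is
conserved. The only cubic bulk vertices in Eq.~\eqref{action} are $hhh$ and
$h\varphi\varphi$. The first is that of GR and gives the known quadrupole
tail~\cite{DJS14,FS20}. The second gives
\begin{equation}
-\frac1{8\pi}\int d^4x\,h^{\mu\nu}\partial_\mu\varphi\,\partial_\nu\varphi
=-32\pi^2\int\frac{d^4k_1\,d^4k_2}{(2\pi)^8}\,
\frac{T^{\mu\nu}(k_3)k_{1\mu}k_{2\nu}\,\sigma(k_1)\sigma(k_2)}{k_1^2\,k_2^2\,k_3^2},
\label{cubic}
\end{equation}
where $k_1+k_2+k_3=0$ and $k_a^2=\bm k_a^2-\omega_a^2$.

After averaging over common rotations of $\bm k_1$ and $\bm k_2$, the numerator is
a polynomial in $k_1^2,k_2^2,k_3^2$. Any monomial that cancels a propagator
factorises into one-loop integrals. In dimensional regularisation, with causal
boundary conditions, these are polynomials in the frequencies, so they are local
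in time.

The remaining term is the numerator at $k_1^2=k_2^2=k_3^2=0$. Three real null
vectors with zero sum are collinear, so $k_a^\mu=\omega_an^\mu$ with
$n^\mu=(1,\bm n)$. Conservation then gives
$\omega_3^2\,T^{\mu\nu}(k_3)n_\mu n_\nu=0$, and every time-varying gravitational
multipole drops out. For the stationary ones $k_3=0$, which leaves only the total
centre-of-mass energy $\mathcal M$. In particular, the 4PN couplings
$I_{ij}S_iS_j$, $Q_sI_{ij}S_{ij}$ and $\epsilon_{ijk}J_iS_jS_k$, with $J_i$ the
angular momentum, have no hereditary part.\footnote{We assign these instantaneous
terms to the local 4PN dynamics. Their split into conservative and dissipative
parts requires a prescription, as for the 5PN memory terms of GR~\cite{PRY}.}

The term containing $\mathcal M$ multiplies the integral
\begin{equation}
\int d^3x\,\frac{e^{2i\omega|\bm x|}}{(4\pi|\bm x|)^3}
=-\frac{1}{16\pi^2}\ln(-2ie^{\gE}\omega s),
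\end{equation}
where $s$ is a constant short-distance scale. A change of regularisation adds only
local terms. On shell,
$\sigma(\omega,\omega\bm n)=\sum_\ell(-i\omega)^\ell n_LS_L(\omega)/\ell!$. The
time-even nonlocal part of Eq.~\eqref{cubic} is therefore
\begin{equation}
-2\mathcal M\int\frac{d\omega}{2\pi}\sum_{\ell\ge0}
\frac{\omega^{2\ell+2}|S_L(\omega)|^2}{\ell!\,(2\ell+1)!!}\,\ln(2e^{\gE}|\omega|s).
\end{equation}
The sum is the spectrum of the scalar flux. We add the tensor term and use
${\rm Pf}_{2s}\int d\tau\,|\tau|^{-1}\cos\omega\tau=-2\ln(2e^{\gE}|\omega|s)$ to
obtain
\begin{equation}
\boxed{\;H^{\rm tail}_{\rm 3PN+4PN}
=-\mathcal M\;{\rm Pf}_{2s}\!\int_{-\infty}^\infty\frac{d\tau}{|\tau|}\,
\mathcal F(t,t+\tau).\;}
\label{Htail}
\end{equation}
Both $\mathcal M$ and $S_i$ are needed at 1PN accuracy.

\subsection{Non-order-reduced Hamiltonian: tail of tail}
\label{sec:tt}

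By the counting above, the hereditary 4.5PN force is linear in the dipole, and
otherwise involves only $M$ and $Q_s$. It is therefore determined by the linear
$\ell=1$ perturbations of the static, spherical exterior solution with that mass
and charge. Appendix~\ref{app:pert} reduces the coupled metric and scalar
perturbations to one gauge-invariant function $Z$. For time dependence
$e^{\zeta t}$, with $\zeta=-i\omega$, it satisfies
\begin{equation}
(\Pi Z')'-\Big[2+\frac{4\varrho_0}\varrho+\frac{2\varrho_0(\varrho_0-M)}{\varrho^2}\Big]Z
=\zeta^2\,\mathcal W\,Z .
\label{master}
\end{equation}
A prime denotes the derivative with respect to the radial coordinate $\varrho$, and
\begin{align}
\varrho_0&=\frac{Q_s^2}{3M},\qquad
\Pi=\varrho^2+2(M+\varrho_0)\varrho+\varrho_0(\varrho_0-M),\nonumber\\
\mathcal W&=\varrho^2+(6M+2\varrho_0)\varrho+12M^2+3M\varrho_0+\varrho_0^2+O(\varrho^{-1}).
\label{PiW}
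\end{align}
Appendix~\ref{app:pert} also shows that, for $r\ll\varrho\ll|\omega|^{-1}$, the
three Cartesian components of this mode behave as
\begin{equation}
Z_i\simeq-\frac{D_i}{\varrho^2}+\mathcal E_i\,\varrho,\qquad D_i=\mu\Delta\,x^i .
\label{buffer}
\end{equation}
Here $\mathcal E_i$ is the uniform scalar gradient acting on the bodies. It adds
$-\Delta\,\mathcal E_i$ to their relative acceleration, whereas a uniform
gravitational field adds nothing.

We relate $\mathcal E_i$ to $D_i$ by a scale-independence argument of the kind
used in Refs.~\cite{GR10,CCIS25}. Expand in $G$, counting $M$ and $\varrho_0$ as
first-order quantities. Equation~\eqref{master} has solutions $Z_\pm$ that are
series in $\varrho$, $\zeta^2$ and $\ln(\varrho/s)$. We fix them by requiring that
their log-free coefficients of $(\varrho,\varrho^{-2})$ be $(1,0)$ for $Z_+$ and
$(0,1)$ for $Z_-$. The outgoing solution, which decays at infinity when $\zeta>0$,
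is proportional to $Z_-+\cK Z_+$ for some $\cK(\zeta)$. Hence
\begin{equation}
\mathcal E_i=-\cK D_i,\qquad
S_{\rm cons}=\frac12\int\frac{d\omega}{2\pi}\,{\rm Re}\,\cK\;|D_i(\omega)|^2 .
\label{Scons}
\end{equation}
Since $Z_\pm$ are even in $\zeta$, the near-zone corrections to
Eq.~\eqref{buffer} are of relative integer PN order. They do not affect the
leading half-integer conservative term. In flat space the outgoing solution is
$e^{-\zeta\varrho}(1+\zeta\varrho)/\varrho^2$, which gives $\cK=\zeta^3/3$.

The derivatives of $Z_\pm$ with respect to $\ln s$ are again solutions, so
$\partial Z_a/\partial\ln s=-\sum_b\gamma_{ab}Z_b$. The entries $\gamma_{ab}$ are
series in $G$ and $\zeta^2$. Dimensional analysis gives, up to $O(G^3)$,
\begin{equation}
\gamma_{-+}\propto G\zeta^4,\qquad
\gamma_{++}=-\gamma_{--}=\Theta\,\zeta^2,\qquad\gamma_{+-}=0,
\end{equation}
with $\Theta=O(G^2)$. The trace vanishes because the Wronskian
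$\Pi(Z_-Z_+'-Z_+Z_-')$ is independent of $\varrho$, and so contains no
$\ln(\varrho/s)$. The outgoing solution depends on $s$ only through its
normalisation. This requires
\begin{equation}
\frac{\partial\cK}{\partial\ln s}=\gamma_{-+}+2\Theta\zeta^2\cK+O(G^3).
\label{RG}
\end{equation}

Both coefficients follow from variation of parameters. The unperturbed Wronskian
is 3. A source $\mathcal J$ therefore produces a term $\varrho\ln\varrho$ with
coefficient $\frac13{\rm Res}(Z_-\mathcal J)$, where $Z_-$ is unperturbed and Res
denotes the coefficient of $1/\varrho$.

For $\gamma_{-+}$ we perturb to first order in $G$ about the flat solution
$Z_-=\varrho^{-2}-\zeta^2/2-\zeta^4\varrho^2/8+\cdots$. The source is
\begin{equation}
\mathcal J=-2(M+\varrho_0)(\varrho Z_-')'+\frac{4\varrho_0}\varrho Z_-
+(6M+2\varrho_0)\zeta^2\varrho Z_- .
\end{equation}
Its three terms give
\begin{equation}
3\gamma_{-+}=\big[2(M+\varrho_0)+0-(6M+2\varrho_0)\big]\zeta^4=-4M\zeta^4 .
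\end{equation}

For $\Theta$ we perturb to first order in $\zeta^2$ about the static solutions,
which are
\begin{align}
Z_+&=\varrho+M-\varrho_0+\frac{\varrho_0(\varrho_0-M)}\varrho,\nonumber\\
Z_-&=\frac1{\varrho^2}\Big[1-\frac{2M+\varrho_0}\varrho
+\frac{\frac{18}5M^2+5M\varrho_0+\varrho_0^2}{\varrho^2}+\cdots\Big].
\label{static}
\end{align}
Their product is
$\varrho^{-1}-(M+2\varrho_0)\varrho^{-2}
+(\frac85M^2+5M\varrho_0+3\varrho_0^2)\varrho^{-3}+\cdots$. Thus
\begin{align}
3\Theta={\rm Res}(\mathcal WZ_+Z_-)
&=\Big(\frac85M^2+5M\varrho_0+3\varrho_0^2\Big)-(6M+2\varrho_0)(M+2\varrho_0)
+\big(12M^2+3M\varrho_0+\varrho_0^2\big)\nonumber\\
&=\frac{38}5M^2-6M\varrho_0=\frac25\big(19M^2-5Q_s^2\big).
\end{align}

The order-$G^n$ part of $\cK$ is $\zeta^{3+n}$ times a function of $\zeta s$ that
is real for $\zeta>0$. Integrating Eq.~\eqref{RG} then gives
\begin{equation}
\cK=\frac{\zeta^3}3-\frac43M\zeta^4\ln(\zeta s)+\frac23\Theta\,\zeta^5\ln(\zeta s)
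+K_4\zeta^4+K_5\zeta^5+O(G^3),
\end{equation}
where the real constants $K_4$ and $K_5$ multiply instantaneous terms. Inserted in
Eq.~\eqref{Scons}, the second term reproduces the dipole part of
Eq.~\eqref{Htail}. This is our second derivation of the coefficient $M/3$. The
third term has real part $-\pi\Theta|\omega|^5/3$. In the time domain it gives
\begin{equation}
\boxed{\;H_{\rm 4.5PN}=-\frac{19M^2-5Q_s^2}{45}\;D_i^{(2)}(t)\;
{\rm PV}\!\int_{-\infty}^\infty\frac{d\tau}\tau\,D_i^{(3)}(t+\tau),\;}
\label{Htt}
\end{equation}
where PV is the principal value. An instantaneous force of odd order in $1/c$
contains an odd number of time derivatives and is odd under time reversal. Hence
no local conservative term has to be added to Eq.~\eqref{Htt}.

\subsection{Order-reduced Hamiltonian}

We now follow the order-reduction method of Ref.~\cite{DJS15}. To first order in
the nonlocal terms, a change of phase-space variables replaces
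Eqs.~\eqref{Htail} and \eqref{Htt} by their average $\bar H$ over an unperturbed
orbit. We need this orbit at 1PN accuracy.

With $E$ the binding energy, the first integrals of Eq.~\eqref{L1PN} are
\begin{align}
\dot r^2={}&2E+3(3\nu-1)E^2+\frac{2+2(7\nu-6-2\gb)E}r\nonumber\\
&-\frac{j^2[1+2(3\nu-1)E]+10+4\gb+2\bb-5\nu}{r^2}+\frac{(8+4\gb-3\nu)j^2}{r^3},\nonumber\\
r^2\dot\phi={}&j\Big[1+(3\nu-1)E-\frac{4+2\gb-2\nu}r\Big].
\end{align}
They have the Damour--Deruelle solution~\cite{DD85} (see Ref.~\cite{Trestini} for
ST theories)
\begin{equation}
r=\bar a(1-e_t\cos\xi)-r_0,\qquad l=\Omega t=\xi-e_t\sin\xi,\qquad
\phi=2(1+k)\arctan\Big(\sqrt{\tfrac{1+e_\phi}{1-e_\phi}}\tan\tfrac\xi2\Big).
\label{QK}
\end{equation}
We express the elements through $\ep=1-\hat H_{\rm eff}^2=-2E-(1+\nu)E^2+\cdots$:
\begin{align}
\frac1a&\equiv\Omega^{2/3}=\ep\Big[1-\frac{3+2\gb-\nu}3\ep\Big],&
\bar a&=a+1+\frac\gb3-\frac{7\nu}6,& r_0&=4+2\gb-\frac{3\nu}2,\nonumber\\
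1-e_\phi^2&=\ep\,[1+(4+2\gb)\ep]\,(j^2-2\kappa),&
e_\phi&=e_t[1+(4+2\gb-\nu)\ep],& k&=\frac{\kappa\ep}{1-e_\phi^2}.
\label{elements}
\end{align}

In the centre-of-mass frame, $\bm x_A=(X_B+\varkappa)\bm x$ and
$\bm x_B=(-X_A+\varkappa)\bm x$, with $\varkappa=\nu X_{AB}(v^2-1/r)/2$.
Equation~\eqref{SL} then gives
\begin{align}
\frac{S_0}\mu&=\text{const}-\frac{m_0}r,\qquad
m_0=\frac23\chi+\alpha_A+\alpha_B+b_A+b_B,\qquad S_{ij}=\chi I_{ij},\nonumber\\
\frac{S_i}\mu&=\Big[\Delta+\frac{\bar\alpha X_{AB}}2\Big(v^2-\frac1r\Big)
-\frac{3\chi_3}{10}\Big(v^2+\frac1r\Big)-\frac{\chi_2+b_-}r\Big]x^i
+\frac{2\chi_3}5(\bm x\cdot\bm v)v^i,
\end{align}
where $\chi_2=X_B\alpha_A-X_A\alpha_B=2\nu\Delta-X_{AB}\chi$ and
$\chi_3=X_B^2\alpha_A-X_A^2\alpha_B=\nu\Delta-X_{AB}\chi$.

The vectors $(\bm x\cdot\bm v)\bm v$ and $(v^2-1/r)\bm x$ differ by the
Runge--Lenz vector, which does not radiate at this order. We drop it, and use
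$v^2=2/r-1/a$ and $\bar\alpha=\chi+X_{AB}\Delta$, to find
\begin{equation}
\frac{S_i}\mu=\Delta\,x^i
-\Big[\frac{5-19\nu}{10}\Delta+\frac25X_{AB}\chi\Big]\frac{x^i}a
+\Big[\frac{1-9\nu}2\Delta+2X_{AB}\chi-b_-\Big]\frac{x^i}r .
\label{dipole}
\end{equation}

The 1PN dipole was first expanded in harmonics by Trestini~\cite{Trestini}, for
use in the fluxes. The following form suits our purpose. Let
$z(l,e)=\rho\,e^{i\vartheta}$ be the Kepler ellipse of unit semi-major axis, with
true anomaly $\vartheta$, and let $\eta=\sqrt{1-e^2}$. Define real coefficients
$z_p$ and $w_p$ by
\begin{equation}
z=\sum_pz_pe^{ipl},\qquad i(\vartheta-l)z=\sum_pw_pe^{ipl}.
\end{equation}
Expanding Eq.~\eqref{QK} about $e=e_t$ gives
\begin{equation}
re^{i\phi}=e^{ikl}\Big[\bar az-r_0\frac z\rho
+ia(e_\phi-e_t)\frac{z\sin\vartheta}{\eta^2}+iak(\vartheta-l)z\Big].
\end{equation}
Kepler motion obeys the identities
\begin{equation}
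\frac{iz\sin\vartheta}{\eta^2}=\partial_ez+1,\qquad
\frac z\rho=-i\eta\,\partial_lz-e .
\end{equation}
The first shows that the term in $e_\phi-e_t$ replaces $e_t$ by $e_\phi$ in $z$.
The constants in both identities affect only the harmonic $p=0$, whose power is
suppressed by $k^4$. For $p\ne0$, the amplitude of $(S_x+iS_y)/\mu$ at frequency
$(p+k)\Omega$ is thus
\begin{equation}
a\Big[\Delta\,z_p+\ep(\sigma_1+\sigma_2\,\eta p)z_p
+\ep\,\frac{\Delta\kappa}{\eta^2}w_p\Big]_{e=e_\phi},
\label{harm}
\end{equation}
where
\begin{equation}
\sigma_1=\Big(\frac12+\frac\gb3+\frac{11\nu}{15}\Big)\Delta-\frac25X_{AB}\chi,\qquad
\sigma_2=-\Big(\frac72+2\gb+3\nu\Big)\Delta+2X_{AB}\chi-b_- .
\end{equation}

In the average of Eq.~\eqref{Htail}, each harmonic contributes its radiated power
times $2\mathcal M\ln(2e^{\gE}|\omega|s)$, with $\mathcal M=M(1-\nu\ep/2)$. Set
$L_0=\ln(2e^{\gE}s\,\ep^{3/2})$ and $L_p=L_0+\ln|p|$, and define
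\begin{align}
F_1&=\sum_{p\ne0}p^4z_p^2L_p,&
F_2&=\eta\sum_{p\ne0}p^5z_p^2L_p,&
F_3&=\frac1{\eta^4}+\frac1{\eta^2}\sum_{p\ne0}(4p^3z_p^2+2p^4z_pw_p)L_p,\nonumber\\
F_4&=\sum_{p\ne0}p^2J_p^2(pe)L_p,&
F_5&=\sum_{p\ge1}g_{\rm PM}(p,e)L_p,&
F_6&=\sum_{p\ne0}|p|^5z_p^2 .
\label{Fa}
\end{align}
Here $g_{\rm PM}$ is the Peters--Mathews quadrupole spectrum~\cite{PM63}. The term
$\eta^{-4}$ in $F_3$ comes from expanding $\ln|p+k|$ and using
$\sum_pp^3z_p^2=\eta^{-2}$. With $\langle\cdot\rangle$ the average over $l$, the
order-reduced Hamiltonian is
\begin{equation}
\frac{2\bar H}\mu=\cN\Delta^2\ep^4F_1
+\cN\ep^5\Big[\sum_{a=1}^5C_aF_a-\frac{3+2\gb-\nu}2\Delta^2\langle\rho^{-4}\rangle\Big]
+\cN'\ep^{11/2}F_6,
\label{Hbar}
\end{equation}
evaluated at $e=e_\phi$. The constants are
\begin{gather}
\cN=\frac{4\nu}{3G_{AB}^2},\qquad
\cN'=\frac{2\pi\nu\Delta^2\,(19-5\bar\alpha^2)}{45\,G_{AB}^3},\label{NN}\\
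C_1=-\Big(3+2\gb-\frac{23\nu}{10}\Big)\Delta^2-\frac45X_{AB}\chi\Delta,\qquad
C_2=2\Delta\sigma_2,\nonumber\\
C_3=\kappa\Delta^2,\qquad C_4=3m_0^2,\qquad C_5=\frac{16}5(6+\chi^2).
\end{gather}
The coefficient $C_1$ combines $2\Delta\sigma_1$ with the 1PN correction to
$\mathcal M/a^4$. Equation~\eqref{Hbar} involves no expansion in eccentricity.

\section{Scalar-tensor corrections to effective one body at 4PN and 4.5PN: tail}
\label{sec:eob}

Let $\delta A$, $\delta B$ and $\delta Q_e$ be the nonlocal parts of the
potentials. We decompose them as
\begin{align}
\delta A-\delta B\,p_r^2+\delta Q_e={}&
\cN\Delta^2\Big[u^4\cL+\sum_{n\ge1}c_nu^{4-n}p_r^{2n}\Big]\nonumber\\
&+\cN\sum_{n\ge0}(\lambda_n\cL+d_n)u^{5-n}p_r^{2n}
+\cN'\sum_{n\ge0}t_nu^{11/2-n}p_r^{2n},
\label{ansatz}
\end{align}
where $\cL=\ln(2e^{\gE}s\,u^{3/2})$. The coefficients are fixed by equating the
real and effective radial actions at the same $\ep$ and $j$. As in GR, the series
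in $p_r$ represents a small-eccentricity expansion for bound orbits.

\subsection{Matching condition}

For the 1PN potentials~\eqref{AB1PN}, the mass-shell condition is
\begin{equation}
\frac{p_r^2}B=-\ep+2(1-\ep)u-\big[j^2-2(2+\gb-\bb)\big]u^2 .
\end{equation}
The right-hand side has Keplerian form. With $\rho'=\partial_l\rho$, we can
therefore parametrise the effective orbit by
\begin{equation}
u=\frac{\ep(1+\ep)}\rho,\qquad p_r^2=B\,\ep\rho'^2,\qquad
1-e^2=\ep(1+2\ep)\big[j^2-2(2+\gb-\bb)\big].
\label{efforb}
\end{equation}
Comparison with Eq.~\eqref{elements} gives $e_\phi=e(1+g\ep)$.

On the real side, $\oint p_r\,dr$ changes by $-(2\pi/\Omega)\bar H/\mu$. On the
effective side we vary Eq.~\eqref{eob} and use
$B\,d\hat r/p_r=\sqrt B\,(1-\ep)\ep^{-3/2}dl$. The two changes agree when
\begin{equation}
\Big\langle\sqrt B\Big[(1-\ep)\frac{\delta A}{A^2}-\frac{p_r^2\,\delta B}{B^2}
+\delta Q_e\Big]\Big\rangle
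=\Big[1+\frac{5+2\gb-\nu}2\ep\Big]\frac{2\bar H}\mu .
\label{match}
\end{equation}

All the averages are generated by the functions
\begin{equation}
P_{q,n}=\langle\rho^{\,n-q}\rho'^{\,2n}\rangle
=(\tfrac12)_n\sum_{i\ge0}\frac{(q+n-1)_{2i}}{4^i\,i!\,(n+i)!}\,e^{2n+2i},\qquad
\cP_{q,n}=\Big(L_0+\frac32\partial_q\Big)P_{q,n}.
\label{Pqn}
\end{equation}
Here $(x)_n$ is the rising factorial, and $\cP_{q,n}$ is the average with an extra
factor $\cL$, at Newtonian order. The series follows from $\rho=1-e\cos\xi$,
$\rho'=e\sin\xi/\rho$ and $dl=\rho\,d\xi$. Comparing coefficients gives
\begin{align}
P_{q,n}&=P_{q+1,n}-\frac{q+n}{2n+1}P_{q+1,n+1},\nonumber\\
(1+e\partial_e)P_{q,n}&=(2n+1)P_{q+1,n}+\frac{(q+n)(q-n-2)}{2n+1}P_{q+1,n+1}.
\label{rec}
\end{align}

Since $P_{q,n}$ starts at order $e^{2n}$, an equation
$\sum_nx_nP_{q,n}=\sum_mf_me^{2m}$ has a unique solution $x_n$. It is
\begin{equation}
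x_n=\frac{\Gamma(q+n)}{(\frac12)_n}\sum_{m=0}^n
\frac{(-\frac14)^{n-m}\,m!}{(n-m)!\;\Gamma(q+2m-n)}\,f_m .
\label{inv}
\end{equation}
To prove this, put $\tilde f_m=4^mm!f_m/\Gamma(q+m-1)$ and
$\tilde x_n=4^n(\frac12)_nx_n/\Gamma(q+n-1)$. Equation~\eqref{Pqn} becomes
$\tilde f_m=\sum_n\binom{2m-n+q-2}{m-n}\tilde x_n$. The classical power-series
identity $\sum_i\binom{2i+b}i[x(1-x)]^i=(1-x)^{-b}/(1-2x)$ then implies
\begin{equation}
\sum_n\tilde x_nx^n=(1-2x)\sum_m\tilde f_m\,x^m(1-x)^{q+m-2}.
\end{equation}
Taking the coefficient of $x^n$ gives Eq.~\eqref{inv}. For example, at $q=5$,
\begin{equation}
x_0=f_0,\quad x_1=2f_1-10f_0,\quad x_2=\frac83f_2-10f_1+15f_0,\quad
x_3=\frac{16}5f_3-\frac{56}5f_2+14f_1-7f_0 .
\end{equation}

\subsection{The potentials}

At 3PN and 4.5PN, Eq.~\eqref{match} reads $\cP_{4,0}+\sum_nc_nP_{4,n}=F_1$ and
$\sum_nt_nP_{11/2,n}=F_6$. Applying Eq.~\eqref{inv} to the series of
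Appendix~\ref{app:fourier} gives
\begin{gather}
c_1=-\frac{21}4+8\ln2,\qquad c_2=-\frac{31}8-\frac{128}3\ln2+\frac{243}8\ln3,\qquad
c_3=-\frac{111}{40}+264\ln2-\frac{6561}{40}\ln3,\nonumber\\
t_0=1,\qquad t_1=\frac{13}8,\qquad t_2=-\frac{79}{384},\qquad t_3=\frac{401}{9216}.
\end{gather}

At 4PN, the 1PN corrections in Eqs.~\eqref{efforb} and \eqref{match} also act on
the 3PN potentials. They add to the left-hand side $\cN\Delta^2\ep^5$ times
\begin{equation}
3\cP_{4,0}+(4+g)\cP_{5,0}+\frac32P_{4,0}
+\sum_{n\ge1}c_n\big[(4-n)P_{4,n}+g\theta_nP_{5,n}\big],
\end{equation}
where $\theta_1=-1$ and $\theta_n=2n+1$ for $n\ge2$. On the right-hand side,
$F_1(e_\phi)=F_1+g\ep\,e\partial_eF_1$. Using the 3PN equation, we obtain
\begin{equation}
\sum_n(\lambda_n\cP_{5,n}+d_nP_{5,n})
=\sum_{a=1}^5C_aF_a-\frac{3+\nu}2\Delta^2F_1+\Delta^2\mathcal R,
\end{equation}
with
\begin{align}
\mathcal R&=g(1+e\partial_e)F_1-(4+g)\cP_{5,0}-\Big(2+g-\frac\nu2\Big)P_{4,0}
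+\sum_{n\ge1}c_n\big[(n-1)P_{4,n}-g\theta_nP_{5,n}\big]\nonumber\\
&=-4\cP_{5,0}+8g\cP_{5,1}+\sum_{n\ge0}R_nP_{5,n}.
\end{align}
The second line follows from Eq.~\eqref{rec} and its derivative with respect to
$q$. Its coefficients are
\begin{align}
R_0&=-2-g+\frac\nu2,\qquad R_1=8-2\nu+8g(4\ln2-1),\nonumber\\
R_n&=(n-1)c_n+\frac{n+3}{2n-1}\big[(3-n)g+2-n\big]c_{n-1}\qquad(n\ge2).
\end{align}

It remains to write $F_a=\sum_n(\lambda^{(a)}_n\cP_{5,n}+d^{(a)}_nP_{5,n})$. The
sum rules~\eqref{sumrules} fix $\lambda_n^{(a)}$ and show that it vanishes for all
$n\ge2$. Equation~\eqref{inv} then gives every $d_n^{(a)}$, and
Table~\ref{tab} lists those with $n\le3$. The 4PN coefficients are
\begin{align}
\lambda_0&=-\Big(\frac72-2\gb+4\bb+\frac{21\nu}5\Big)\Delta^2-2b_-\Delta
+\frac{16}5\big(6+\chi^2+X_{AB}\chi\Delta\big),\\
\lambda_1&=\Big(5+4\gb-\frac{126\nu}5\Big)\Delta^2-6b_-\Delta
+\frac{76}5X_{AB}\chi\Delta+3m_0^2+\frac{148}{15}(6+\chi^2),\\
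d_n&=\sum_{a=1}^5C_ad_n^{(a)}+\Delta^2\Big[R_n-\frac{3+\nu}2d_n^{(1)}\Big],
\end{align}
with $\lambda_n=0$ for $n\ge2$. In particular,
$d_0=(\gb-\bb+\nu/2)\Delta^2+C_5\ln2$.

\begin{table}[t]
\caption{Decomposition of the functions $F_a$ of Eq.~\eqref{Fa}. The rows
$a=1,2,3$ belong to the dipole, $a=4$ to the monopole, and $a=5$ to the two
quadrupoles. The entries $d_3^{(a)}$ are in the lower block.}
\label{tab}
\renewcommand{\arraystretch}{1.5}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$a$&$\lambda_0^{(a)}$&$\lambda_1^{(a)}$&$d_0^{(a)}$&$d_1^{(a)}$&$d_2^{(a)}$\\ \hline
1&1&$-4$&0&$-\frac{27}4+8\ln2$&$\frac{39}8-56\ln2+\frac{243}8\ln3$\\
2&1&3&0&$-\frac{27}4+16\ln2$&$-\frac{115}8-\frac{368}3\ln2+\frac{729}8\ln3$\\
3&4&0&1&$-33+48\ln2$&$-\frac{43}2-\frac{968}3\ln2+\frac{891}4\ln3$\\
4&0&1&0&0&$-\frac{11}4+\frac{16}3\ln2$\\
5&1&$\frac{37}{12}$&$\ln2$&$-\frac{27}4-20\ln2+\frac{729}{32}\ln3$&
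$-\frac{701}{48}+\frac{3877}9\ln2-\frac{4131}{16}\ln3$\\ \hline
$a$&\multicolumn{5}{c}{$d_3^{(a)}$}\\ \hline
1&\multicolumn{5}{c}{$\frac{15}8+\frac{1576}5\ln2-\frac{8019}{40}\ln3$}\\
2&\multicolumn{5}{c}{$-\frac{211}{20}+\frac{15824}{15}\ln2-\frac{6561}{10}\ln3$}\\
3&\multicolumn{5}{c}{$-\frac{207}{10}+\frac{11224}5\ln2-\frac{5589}4\ln3$}\\
4&\multicolumn{5}{c}{$-\frac{71}{40}-\frac{80}3\ln2+\frac{729}{40}\ln3$}\\
5&\multicolumn{5}{c}{$-\frac{1027}{96}-\frac{18429}5\ln2+\frac{1399437}{1280}\ln3
+\frac{1953125}{2304}\ln5$}
\end{tabular}
\end{ruledtabular}
\end{table}

The nonlocal EOB potentials through 4.5PN order are therefore
\begin{align}
\delta A={}&\cN\big[\Delta^2\cL\,u^4+(\lambda_0\cL+d_0)u^5\big]+\cN'u^{11/2},
\label{resA}\\
\delta B={}&-\cN\big[\Delta^2c_1u^3+(\lambda_1\cL+d_1)u^4\big]-\frac{13}8\cN'u^{9/2},\\
\delta Q_e={}&\Big[\cN\big(\Delta^2c_2u^2+d_2u^3\big)-\frac{79}{384}\cN'u^{7/2}\Big]p_r^4
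\nonumber\\
&+\Big[\cN\big(\Delta^2c_3u+d_3u^2\big)+\frac{401}{9216}\cN'u^{5/2}\Big]p_r^6+O(p_r^8),
\label{resQ}
\end{align}
with $\cN$ and $\cN'$ given in Eq.~\eqref{NN}. The scale $s$ enters only through
the local monomials $u^4$, $u^5$ and $u^4p_r^2$. We may thus replace $s$ by
$\hat r$, which moves a local term between the two parts of the Hamiltonian and
gives $\cL=\gE+\ln2-\frac12\ln\hat r$. At 3PN this is the convention of
Ref.~\cite{Jain23}.

The 4.5PN term gives a gauge-invariant prediction for circular orbits. At fixed
angular frequency the energy shifts by $(1-\dot\phi\,\partial_{\dot\phi})\bar H$.
With $y=\dot\phi^{2/3}$, this is
\begin{equation}
\delta E_{\rm 4.5PN}=-\frac{8\pi\nu\Delta^2(19-5\bar\alpha^2)}{135\,G_{AB}^3}\,y^{11/2}.
\end{equation}

\subsection{Comparison with known results}

\emph{The 3PN tail.} The combination
$2\delta_++\gb(\gb+2)/2$ of Ref.~\cite{Jain23} equals $\Delta^2/G_{AB}^2$. Each of
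the nonlocal 3PN coefficients given there is then exactly twice ours. This is the
factor by which Eq.~\eqref{old} differs from the dipole Lagrangian corresponding
to Eq.~\eqref{Htail}.

\emph{General relativity.} For $\alpha_A=\alpha_B=0$ only $\cN C_5=128\nu/5$
survives. The rows $a=5$ of Table~\ref{tab} reproduce the logarithmic terms of the
4PN potentials of Ref.~\cite{DJS15}. For example, the coefficient of $u^3p_r^4$
contains $\nu(\frac{496256}{45}\ln2-\frac{33048}5\ln3)$.

\emph{Scalar self-force.} Let $\alpha_B=\beta_B=0$ and $m_A\ll m_B$, and keep the
terms quadratic in $q_A=m_A\alpha_A$. They describe a scalar charge in the
Schwarzschild geometry, for which
$\bar H=-\frac12q_A\langle\psi_R\,d\tau/dt\rangle$. Here $\psi_R$ is the regular
self-field in the sign convention of Ref.~\cite{BCG16}. In this limit
\begin{equation}
(C_1,\dots,C_5)=\alpha_A^2\Big(-\frac{11}5,-11,3,\frac{25}3,\frac{16}5\Big),\qquad
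\ep=y[1-(1+2e^2)y],\qquad\Big\langle\frac{d\tau}{dt}\Big\rangle=1-\frac32y,
\end{equation}
through order $e^2$, with $y=[(1+k)\Omega]^{2/3}$. Put
$\ell_y=\gE+\ln2+\frac12\ln y$. We omit rational and $\pi^2$ terms, which receive
local contributions, and measure $\psi_R$ in units of $q_A/M$. For circular orbits
Eq.~\eqref{Hbar} gives
\begin{equation}
\psi_R=-\frac43\ell_y\,y^4+\Big(\frac23\ell_y-\frac{64}{15}\ln2\Big)y^5
-\frac{38\pi}{45}y^{11/2}.
\end{equation}
All three orders agree with Eq.~(3.14) of Ref.~\cite{BCG16}. The
Lagrangian~\eqref{old} would instead give $-\frac83\ell_yy^4$.

For the $e^2$ term of the proper-time average of $\psi_R$, the two new orders give
\begin{equation}
\Big(\frac{10}3\ell_y+\frac{856}{15}\ln2-\frac{243}5\ln3\Big)y^5
-\frac{266\pi}{45}y^{11/2}.
\end{equation}
We compare this with Eq.~(3.21) of Ref.~\cite{CMU25}, in which the cosine of the
relativistic anomaly averages to $-e(1-y/2)$. That equation gives the same
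expression plus $-4y^5\ln(2y)$.

The extra term is local. It is the running monopole response of the black
hole~\cite{ILPZ24}. Indeed, at order $\omega^2$ the $\ell=0$ radial equation
$[r(r-2M)\psi']'=-\omega^2r^3\psi/(r-2M)$ adds a term
$8M^3\omega^2r^{-1}\ln(r/2M)$ to the solution $\psi=1$. In the scaled variables
this contributes $8\langle\dot r^2/r^4\rangle\ln(r/2)=-4e^2y^5\ln(2y)$ to the
averaged field, which is exactly the difference. The local 4PN Hamiltonian can
thus contain logarithms of its own.

These comparisons do not test the $Q_s^2$ term of Eq.~\eqref{Htt}. The static
solutions that determine it are checked by a second method in
Appendix~\ref{app:pert}.

\section{Conclusions}

We have extended the nonlocal conservative dynamics of massless ST theories from
3PN to 4PN and 4.5PN order. The two-body Hamiltonian is given by
Eqs.~\eqref{Htail} and \eqref{Htt}, its orbital average by Eq.~\eqref{Hbar}, and
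the EOB potentials by Eqs.~\eqref{resA}--\eqref{resQ}. Higher powers of $p_r$
follow from Eq.~\eqref{inv}.

For bodies with equal couplings, $\alpha_A=\alpha_B$, the 3PN and 4.5PN terms
vanish, and the 4PN term is the leading scalar tail. For unequal couplings, the
scalar charge of the binary multiplies the 4.5PN interaction by
$1-5\bar\alpha^2/19$.

The 4.5PN coefficients need no local completion. A full 4PN Hamiltonian still
requires the local terms. We have also not re-examined the local 3PN Lagrangian of
Ref.~\cite{Bernard}. It was regularised together with the tail, so it should be
checked in view of the normalisation found here.

\appendix

\section{Fourier coefficients of the multipole moments}
\label{app:fourier}

The standard Bessel expansions of Kepler motion give $z_0=-3e/2$ and, for $p\ne0$,
\begin{equation}
z_p=\frac1p\Big[J_p'(pe)+\frac\eta eJ_p(pe)\Big],\qquad
\frac1\rho=1+\sum_{p\ne0}J_p(pe)e^{ipl}.
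\end{equation}
Writing $\vartheta-l=2\sum_{m\ge1}\vartheta_m\sin ml$, we have
\begin{equation}
\vartheta_m=\frac1m\sum_{n=-\infty}^\infty\Big(\frac e{1+\eta}\Big)^{|n|}J_{m+n}(me),
\qquad w_p=\sum_{m\ge1}\vartheta_m(z_{p-m}-z_{p+m}).
\end{equation}
Both $z_p$ and $w_p$ are $O(e^{|p-1|})$, so each power of $e$ in Eq.~\eqref{Fa}
involves finitely many terms. Those needed through $e^6$ are
\begin{align}
z_1&=1-\frac{e^2}2-\frac{e^4}{64}-\frac{29e^6}{1152},&
z_2&=\frac e2-\frac{3e^3}8+\frac{5e^5}{96},&
z_3&=\frac{3e^2}8-\frac{3e^4}8,\nonumber\\
z_{-1}&=\frac{e^2}8+\frac{e^4}{24},&z_{-2}&=\frac{e^3}{24},&z_4&=\frac{e^3}3,\nonumber\\
\vartheta_1&=e-\frac{e^3}8+\frac{5e^5}{192},&
\vartheta_2&=\frac{5e^2}8-\frac{11e^4}{48},&\vartheta_3&=\frac{13e^3}{24},
\end{align}
which give
\begin{equation}
w_2=e-\frac{31e^3}{16}+\frac{67e^5}{96},\qquad w_3=\frac{9e^2}8-\frac{17e^4}8,\qquad
w_4=\frac{59e^3}{48},\qquad w_{-2}=\frac{13e^3}{48}.
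\end{equation}
In terms of the Fourier coefficients $(z^2)_p$ of $z^2$, the quadrupole spectrum is
\begin{equation}
g_{\rm PM}(p,e)=\frac{p^6}{64}\big[(z^2)_p^2+(z^2)_{-p}^2\big]+\frac{p^2}{24}J_p^2(pe).
\end{equation}

The coefficients of $L_0$ in Eq.~\eqref{Fa} follow from Parseval's identity,
together with $z''=-z/\rho^3$, $\vartheta'=\eta/\rho^2$ and
$\eta^2/\rho^2=2/\rho-1-\rho'^2$. We find
$\sum_pp^3z_p^2=\eta\langle\rho^{-3}\rangle=\eta^{-2}$ and
\begin{gather}
\sum_pp^4z_p^2=\langle\rho^{-4}\rangle=P_{5,0}-4P_{5,1},\qquad
\eta\sum_pp^5z_p^2=\eta^2\langle\rho^{-6}\rangle=P_{5,0}+3P_{5,1},\nonumber\\
\frac1{\eta^2}\sum_p(4p^3z_p^2+2p^4z_pw_p)=4P_{5,0},\qquad
\sum_pp^2J_p^2(pe)=P_{5,1},\nonumber\\
\sum_{p\ge1}g_{\rm PM}=\frac{1+\frac{73}{24}e^2+\frac{37}{96}e^4}{\eta^7}
=P_{5,0}+\frac{37}{12}P_{5,1}.
\label{sumrules}
\end{gather}
The third relation is obtained by differentiating, at $k=0$, the identity
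\begin{equation}
\big\langle|(\rho\,e^{i(1+k)\vartheta})''|^2\big\rangle
=\big\langle[\rho^{-2}+(2k+k^2)\eta^2\rho^{-3}]^2\big\rangle .
\end{equation}

Through order $e^6$, the remaining parts $\Lambda_a=F_a|_{L_0=0}$ and the function
$F_6$ are
\begin{align}
\Lambda_1&=(4e^2-6e^4+60e^6)\ln2+\Big(\frac{729}{64}e^4-\frac{729}{32}e^6\Big)\ln3,\nonumber\\
\Lambda_2&=\Big(8e^2-16e^4+\frac{716}3e^6\Big)\ln2
+\Big(\frac{2187}{64}e^4-\frac{10935}{128}e^6\Big)\ln3,\nonumber\\
\Lambda_3&=1+2e^2+3e^4+4e^6+(24e^2-31e^4+488e^6)\ln2
+\Big(\frac{2673}{32}e^4-\frac{4617}{32}e^6\Big)\ln3,\nonumber\\
\Lambda_4&=\Big(2e^4-\frac43e^6\Big)\ln2+\frac{729}{128}e^6\ln3,\nonumber\\
\Lambda_5&=\Big(1-5e^2+\frac{823}6e^4-\frac{1943}3e^6\Big)\ln2
+\Big(\frac{729}{64}e^2-\frac{13851}{256}e^4+\frac{419661}{4096}e^6\Big)\ln3
+\frac{9765625}{36864}e^6\ln5,\nonumber\\
F_6&=1+7e^2+\frac{717}{32}e^4+\frac{7435}{144}e^6 .
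\end{align}
From Eq.~\eqref{Pqn} we also have
\begin{gather}
\partial_qP_{4,0}=\frac74e^2+\frac{171}{32}e^4+\frac{341}{32}e^6,\qquad
\partial_qP_{5,0}=\frac94e^2+\frac{319}{32}e^4+\frac{2509}{96}e^6,\nonumber\\
\partial_qP_{5,1}=\frac{11}{16}e^4+\frac{533}{192}e^6 .
\end{gather}
The coefficients $c_n$ result from applying Eq.~\eqref{inv} with $q=4$ to
$\Lambda_1-\frac32\partial_qP_{4,0}$. The coefficients $d_n^{(a)}$ result from
applying it with $q=5$ to
$\Lambda_a-\frac32(\lambda_0^{(a)}\partial_qP_{5,0}+\lambda_1^{(a)}\partial_qP_{5,1})$.

\section{Dipole perturbations of the exterior field}
\label{app:pert}

The even-parity $\ell=1$ sector of the Einstein-scalar system is known to contain
a single propagating mode~\cite{KMS14,JRR19}. We derive its equation in the form
used in Sec.~\ref{sec:tt}. With $Y$ an $\ell=1$ harmonic and $R$ the areal radius,
the three gauge functions allow us to write
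\begin{equation}
ds^2=-e^{2\Phi}(1+2hY)dt^2+2NR\dot XY\,dt\,dR+N(1+HY)dR^2+R^2d\Omega^2,\qquad
\delta\varphi=\psi Y .
\end{equation}
Let $\cD=R\partial_R$, $\varsigma=\cD\varphi$ and $\Upsilon=R^2Ne^{-2\Phi}$. The
background equations are
\begin{equation}
2\cD\Phi=N-1+\varsigma^2,\qquad\cD N=N(1-N+\varsigma^2),\qquad
\cD\varsigma=-N\varsigma .
\end{equation}
At nonzero frequency, the linearised $t\theta$, $tR$, $tt$, $R\theta$ and $RR$
Einstein equations and the scalar equation read, in that order,
\begin{subequations}
\begin{align}
\cD X&=H-(1+\varsigma^2)X,\label{e1}\\
H&=2\varsigma\psi-NX,\label{e2}\\
\cD H&=2\varsigma\cD\psi-2NH,\label{e3}\\
\cD h&=-\tfrac12\Upsilon\ddot X+(1-\cD\Phi)h+\tfrac12(1+\cD\Phi)H-2\varsigma\psi,\label{e4}\\
\cD h&=-\Upsilon\ddot X+\varsigma\cD\psi+N(h+\tfrac12H),\label{e5}\\
\Upsilon(\ddot\psi-\varsigma\ddot X)&=\cD^2\psi+N\cD\psi-2N\psi
+\varsigma\cD(h-\tfrac12H).\label{e6}
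\end{align}
\end{subequations}
The first five are the Gauss--Codazzi constraints of the surfaces of constant $t$
and of constant $R$. Define $\varpi=3(N-1)+\varsigma^2$. The difference of
Eqs.~\eqref{e4} and \eqref{e5} determines $h$, and Eqs.~\eqref{e3} and \eqref{e5}
simplify Eq.~\eqref{e6}:
\begin{align}
\varpi h&=\Upsilon\ddot X+\tfrac12(1-N+\varsigma^2)H-4\varsigma\psi-2\varsigma\cD\psi,
\nonumber\\
\Upsilon\ddot\psi&=\cD^2\psi+N\cD\psi-2N\psi+N\varsigma(h+\tfrac32H).
\label{e7}
\end{align}

Now set $\Xi=N\varsigma X/\varpi$, $Z=\psi-\Xi$ and
$\upsilon=N\varsigma^2/\varpi$. The background equations and
Eqs.~\eqref{e1}--\eqref{e2} give
\begin{equation}
\cD\Xi=2\upsilon Z-2N\Xi,\qquad
\cD\upsilon=\upsilon(1-2N+\varsigma^2-2\upsilon).
\end{equation}
When these are substituted in Eq.~\eqref{e7}, the coefficient of $\Xi$ is
$4(\upsilon\varpi-N\varsigma^2)=0$. What remains is
\begin{equation}
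\cD^2Z+N\cD Z-\big[2N+\upsilon(10-2N-6\varsigma^2)+8\upsilon^2\big]Z=\Upsilon\ddot Z .
\label{e8}
\end{equation}

The background is the Just (or Fisher--Janis--Newman--Winicour)
solution; see Ref.~\cite{DEF92}. In terms of its harmonic radius $x$, and with
$\Pi=x^2-M^2-Q_s^2$, it is
\begin{equation}
R^2=\Pi e^{-2\Phi},\qquad\frac{d\Phi}{dx}=\frac M\Pi,\qquad
\varsigma=\frac{Q_s}{x-M},\qquad N=\frac\Pi{(x-M)^2},\qquad
\cD=\frac\Pi{x-M}\,\partial_x .
\end{equation}
Put $\varrho=x-M-\varrho_0$. Then $\upsilon=N\varrho_0/(2\varrho)$ and
$\cD^2Z+N\cD Z=N(\Pi Z')'$. Dividing Eq.~\eqref{e8} by $N$ gives
Eq.~\eqref{master}, with $\mathcal W=\Pi e^{-4\Phi}$. The expansion in
Eq.~\eqref{PiW} follows from $\Phi=-M/x+O(x^{-3})$.

To interpret $Z$, allow the angular metric to carry a factor $1+KY$, still with
$g_{R\theta}=0$. A radial displacement $RfY$, with its compensating angular
displacement, changes $\psi$ by $\varsigma f$ and $H-\cD K$ by
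$(2\varsigma^2-\varpi)f$. The combination
\begin{equation}
Z=\Big(1-\frac{2\varsigma^2}\varpi\Big)\psi+\frac\varsigma\varpi(H-\cD K)
\label{Zinv}
\end{equation}
is therefore gauge invariant. By Eq.~\eqref{e2}, it agrees with our definition
when $K=0$.

In a weak field we may take $H=K=2U_1$, with $U_1Y$ the dipolar part of the
Newtonian potential. Since $\varsigma/\varpi\simeq Q_s/(6M)$, we have
$Z\simeq\psi+(Q_s/3M)(U_1-\cD U_1)$. A uniform gravitational field, $U_1\propto R$,
drops out, so the growing part of $Z$ is the scalar gradient. The decaying part is
$-(S_i-\bar\alpha\sum_Jm_Jx_J^i)/R^2=-\mu\Delta\,x^i/R^2$. This establishes
Eq.~\eqref{buffer}, whatever the motion of the centre of mass.

Equation~\eqref{Zinv} also gives an independent derivation of the static
solutions. For $ds^2=-e^{2\Phi}dt^2+e^{-2\Phi}\gamma_{ij}dx^idx^j$, the fields
$\Phi$ and $\varphi$ are harmonic with respect to $\gamma_{ij}$, and
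$R_{ij}(\gamma)=2(\partial_i\Phi\,\partial_j\Phi+\partial_i\varphi\,\partial_j\varphi)$.
The perturbation $(\delta\Phi,\delta\varphi)=(-Q_s,M)\,V(x)Y$, with
$\delta\gamma_{ij}=0$, thus solves the linearised equations whenever
$(\Pi V')'=2V$. It has $H=K=2Q_sV$, so that
\begin{equation}
Z=M\Big(1-\frac{\varrho_0}\varrho\Big)V+\frac{\varrho_0}\varrho\big[(x-M)V-\Pi V'\big].
\end{equation}
The Legendre solutions $V=x$ and $V=x^{-2}+\frac35(M^2+Q_s^2)x^{-4}+\cdots$ give
$MZ_+$ and $(M+3\varrho_0)Z_-$, in agreement with Eq.~\eqref{static}.

\end{document}
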